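# The noise barrier of weight decay and the statistical price of depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep ReLU networks attain minimax rates in nonparametric regression when their size is restricted. In practice, networks are wide and are regularized by weight decay. Does the weight decay estimator enjoy the same rates? We answer this question for global minimizers over fully connected networks. The tool is an extension to this nonconvex problem of the noise barrier and the large signal bias, two quantities that Bellec introduced for convex penalties.

Our lower bounds hold simultaneously for all values of the tuning parameter. On designs with polynomially separated points and for large depth $L$, every nonconstant regression function is estimated with prediction error at least $n^{-O(1/L)}$. The estimator is inconsistent once $L$ exceeds a multiple of $\log n$. For twice differentiable ridge functions in dimension $d$, the worst-case squared error is at least $n^{-(d+3)/\max(dL,\,2d+3)}$. This rate is attained if $L=2$ or $d=1$, and the rate $n^{-1/L}$ is always attained. Hence weight decay achieves the minimax rate $n^{-4/5}$ if and only if $d=1$ and $L\le5$. These rates are stated up to logarithmic factors.

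## 1. Introduction

Consider the regression model
$$y_i=f^*(x_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
where the $x_i$ lie in the unit ball $B$ of $\mathbb R^d$ and the $\varepsilon_i$ are iid $N(0,\sigma^2)$, independent of the design. An estimator $\hat f$ is judged by its prediction error $\|\hat f-f^*\|$, where $\|u\|^2=\frac1n\sum_iu(x_i)^2$.

A ReLU network of depth $L\ge2$ with parameters $\theta=(W_l,b_l)_{l\le L}$ computes
$$f_\theta(x)=W_L\,\phi\big(\cdots\phi(W_1x+b_1)\cdots\big)+b_L,\qquad \phi(t)=\max(t,0).$$
The weight decay estimator with tuning parameter $\lambda>0$ is $\hat f=f_{\hat\theta}$, where
$$\hat\theta\in\operatorname*{argmin}_\theta\ \|y-f_\theta\|^2+\lambda R(\theta),\qquad R(\theta)=\sum_{l=1}^L\|W_l\|_F^2. \tag{1.1}$$
As is customary, the biases are not penalized. Unless we say otherwise, the minimum is over all widths. It is attained, since Carathéodory's theorem, applied layer by layer, bounds the necessary widths in terms of $n$ and $L$. See [12] for bounds of order $n^2$.

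Three questions about (1.1) motivate this paper.

#### Can weight decay replace a bound on the size?

The statistical case for deep networks rests largely on results for least squares over networks with few nonzero parameters [20] or of controlled size [13]. These estimators are minimax up to logarithms over classes of composite functions. A basic example is the class of ridge functions
$$\mathcal R=\big\{x\mapsto g(v^\top x):\ |v|=1,\ g\in C^2[-1,1],\ |g|,|g'|,|g''|\le1\big\}.$$
Its minimax squared error is $n^{-4/5}$ in every fixed dimension [8, 22]. These analyses count parameters, so they do not apply to (1.1). Bounds that are free of the width are available in terms of weight norms [9, 16], but they give slower rates. To our knowledge, it has remained open whether the proofs or the estimator are at fault.

#### Do two layers adapt to ridge structure?

For $L=2$, problem (1.1) is a convex problem with a variation seminorm as penalty [2, 17, 19]. Its squared error on balls of this seminorm is $n^{-(d+3)/(2d+3)}$ up to logarithms, which is minimax for these balls [18]. See also [24]. Bach [2] showed that such estimators escape the curse of dimensionality when $f^*$ depends on few linear combinations of the covariates. It is natural to hope that the rate improves to $n^{-4/5}$ on $\mathcal R$. A negative result in a different setting, concerning the dependence on $d$ when parities are interpolated, appears in [1].

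#### Does depth help?

Zhang and Wang [25] studied sums of many narrow deep networks. They showed that weight decay on this parallel architecture approaches the minimax rate over Besov and bounded variation classes as the depth grows. Their analysis does not cover fully connected networks. We will see that there the effect of depth is reversed.

#### The method

For least squares penalized by a seminorm, Bellec [3] bounds the prediction error from below by two quantities. The *noise barrier* does not involve the signal, and it is large when the penalty is too weak to suppress the noise. The *large signal bias* does not involve the noise, and it grows with the penalty. Together they constrain the tuning parameter from both sides.

We observe that convexity is not needed. The first bound requires only a subadditive penalty, and the second only a homogeneous one. Weight decay is subadditive and homogeneous of degree $2/L$. Because this degree is small, memorizing the noise costs little more than representing the signal.

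### Organization of the paper

Section 2 develops the two lower bounds for (1.1). The questions above are then answered as follows.

1. Weight decay cannot replace a bound on the size. It misses the minimax rate on $\mathcal R$ unless $d=1$ and $L\le5$ (Corollary 4.3).
2. Two layers do not adapt. The exponent on $\mathcal R$ is the same as on the whole variation ball (Theorems 4.1 and 4.2).
3. Large depth is harmful at every nonconstant regression function (Theorem 3.1).

The appendices contain the supporting lemmas.

## Notation

We write $|\cdot|$ for the Euclidean norm and $\langle u,w\rangle=\frac1n\sum_iu(x_i)w(x_i)$. Vectors such as $y$ and $\varepsilon$ are viewed as functions on the design. We set $\bar u=\langle u,1\rangle$ and $\operatorname{sd}(u)=\|u-\bar u\|$. Throughout,
$$\Delta=\hat f-f^*,\qquad P(\theta)=\prod_{l=1}^L\|W_l\|_F,\qquad \hat P=P(\hat\theta).$$
The variation seminorm $V(f)$ is the infimum of the total mass $|\mu|$ over all representations
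$$f(x)=c+\int_{S^{d-1}\times[-1,1]}\phi(v^\top x-t)\,d\mu(v,t),\qquad x\in B,$$
with $\mu$ a signed measure. Taylor's formula gives, for a unit vector $v$,
$$V\big(g(v^\top\cdot)\big)\le|g'(-1)|+\int_{-1}^1|g''|. \tag{1.2}$$
In particular $V\le3$ on $\mathcal R$.

## 2. The noise barrier and the signal bias of weight decay

Multiplying each $W_l$ by $t_l>0$ and each $b_l$ by $t_1\cdots t_l$ multiplies $f_\theta$ by $t_1\cdots t_L$. By the inequality of arithmetic and geometric means, $R(\theta)\ge LP(\theta)^{2/L}$. Equality can be reached without changing $f_\theta$, as noted in [16]. Therefore
$$R(\hat\theta)=L\hat P^{2/L}. \tag{2.1}$$

### 2.1. The noise barrier

Define
$$\mathrm{NB}(\varepsilon)=\sup_{\theta:\ \|f_\theta\|>0}\ \frac{2\langle\varepsilon,f_\theta\rangle-\|f_\theta\|^2-\lambda LP(\theta)^{2/L}}{2\|f_\theta\|},$$
where the supremum is over networks of depth $L$.

**Proposition 2.1.** *For every $f^*$, every realization of the noise and every solution of (1.1), we have $\|\Delta\|\ge\mathrm{NB}(\varepsilon)$.*

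*Proof.* Let $u=f_\theta$, with $\theta$ rescaled so that $R(\theta)=LP(\theta)^{2/L}$. Running $\hat\theta$ and $\theta$ side by side and adding the outputs gives a network for $\hat f+u$ with penalty $R(\hat\theta)+R(\theta)$. Optimality of $\hat\theta$ yields
$$2\langle y-\hat f,u\rangle\le\|u\|^2+\lambda R(\theta).$$
Substitute $y-\hat f=\varepsilon-\Delta$ and use $\langle\Delta,u\rangle\le\|\Delta\|\|u\|$. ∎

For $L=2$ the supremum is approached as the amplitude of $f_\theta$ tends to zero, and we recover the barrier of [3]. For $L\ge3$ small perturbations are expensive, and the barrier comes from perturbations of finite size.

### 2.2. The signal bias

The counterpart of the large signal bias is the quantity
$$b=\lambda\hat P^{2/L}.$$

**Proposition 2.2.** *Let $\hat\theta$ solve (1.1), over all widths or over any fixed widths. Then:*

- *The residual has mean zero, and $\langle y-\hat f,\hat f\rangle=b$.*
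- *The prediction error satisfies*
$$\big(\|\varepsilon\|+\operatorname{sd}(\hat f)\big)\|\Delta\|\ \ge\ b-\langle\varepsilon,f^*-\bar f^*\rangle. \tag{2.2}$$
- *If $L\ge3$, then*
$$(L-2)\,b\le\operatorname{sd}(\hat f)^2. \tag{2.3}$$

*Proof.* The residual has mean zero because $b_L$ is not penalized. Let $w$ be $\hat f$ minus its empirical mean. For $t\ge0$, the function $\hat f+(t-1)w$ is computed by a network of the same widths with penalty $t^{2/L}R(\hat\theta)$. By (2.1), its objective value is
$$F(t)=\|y-\hat f\|^2-2(t-1)\langle y-\hat f,w\rangle+(t-1)^2\|w\|^2+t^{2/L}Lb.$$
This function is minimal at $t=1$. The equation $F'(1)=0$ gives the first claim. It can be rewritten as
$$b=\langle\varepsilon,f^*-\bar f^*\rangle+\langle\varepsilon,\Delta-\bar\Delta\rangle-\langle\Delta,w\rangle,$$
and Cauchy–Schwarz gives (2.2). Finally, $F(1)\le F(0)$ reads $Lb\le2b+\|w\|^2$. ∎

Inequality (2.3) has no convex analogue. It says that a deep network returns either a constant or a function whose variance pays for its whole penalty.

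## 3. Depth slows the estimation of every regression function

In this section the design is deterministic, with $|x_i-x_j|\ge\delta>0$ for $i\ne j$. Set
$$\mathcal K=20\,d\,\sqrt n\,(\log2n)^{3/4}\,\delta^{-3/2}.$$

**Theorem 3.1.** *For every $A\ge1$ there are $c,C>0$, depending only on $A$, such that the following holds. Let $n\ge C$ and $L\ge3$, and let $f^*$ be any function with $\sigma/A\le\operatorname{sd}(f^*)\le A\sigma$. With probability at least $0.99$, for all $\lambda>0$, every solution of (1.1) satisfies*
$$\|\Delta\|\ \ge\ c\,\sigma\,\frac{\mathcal K^{-2/L}}{\log\mathcal K}-\frac{C\sigma}{\sqrt n}. \tag{3.1}$$
*If moreover $L\ge C\log\mathcal K$, then $\|\Delta\|\ge c\sigma$. The same holds for any fixed widths, provided the first hidden layer has at least $n+1$ neurons.*

*Proof.* Since all $\lambda$ are allowed, we may take $\sigma=1$. For large $n$, the event
$$0.9\le\|\varepsilon\|\le1.1,\qquad|\langle\varepsilon,f^*-\bar f^*\rangle|\le3A/\sqrt n$$
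has probability at least $0.99$. We work on this event. We may assume $\|\Delta\|\le\min(0.1,1/(2A))$, as otherwise both claims hold. Write $q=\operatorname{sd}(\hat f)$ and $s=\operatorname{sd}(y)$. Then
$$\|y-\hat f\|^2\ge0.64,\qquad \frac1{2A}\le q\le\frac{3A}2,\qquad \frac sq\le5A.$$

We first interpolate the data cheaply. Let $h=\delta/\sqrt{2\log2n}$, and let $K$ be the matrix with entries $\exp(-|x_i-x_j|^2/2h^2)$. Its off-diagonal entries are at most $1/(2n)$, so $K\succeq I/2$. Apply Lemma A.2 with coefficients $K^{-1}(y-\bar y)$ and add the constant $\bar y$. This gives an interpolant of $y$ with
$$V\le8d\,h^{-3/2}\sqrt{2n}\,s\le0.96\,\mathcal Ks.$$
By Lemma A.1, an admissible network interpolates $y$ with $P\le\mathcal Ks$. Comparing it with $\hat\theta$ gives
$$\|y-\hat f\|^2+Lb\le\lambda L(\mathcal Ks)^{2/L}=Lb\,(\mathcal Ks/\hat P)^{2/L}.$$
Since $\hat f$ is $\hat P$-Lipschitz, $q\le\|\hat f-\hat f(0)\|\le\hat P$. With $t=\log(5A\mathcal K)$, we obtain
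$$0.64\le Lb\,(e^{2t/L}-1). \tag{3.2}$$

As $e^z-1\le ze^z$, inequality (3.2) gives $b\ge0.32\,e^{-2t/L}/t$. Inserting this in (2.2) proves (3.1).

On the other hand, (2.3) gives $Lb\le3q^2\le7A^2$. This contradicts (3.2) as soon as $L$ exceeds a constant multiple of $t$, which proves the second claim. ∎

The theorem is not a worst-case statement. It applies to a linear function, or to a single neuron.

On a regular grid in fixed dimension, $\delta\asymp n^{-1/d}$. For $L>2(d+3)/d$, the squared error is then at least $n^{-2(d+3)/(dL)}$ up to logarithms. So if a class has minimax squared error $n^{-\kappa}$ with $\kappa\le1$, weight decay is slower at every nonconstant member of the class once $L>2(d+3)/(d\kappa)$. If instead $d$ is polylogarithmic in $n$ and $\delta$ is bounded below, the squared error is at least $n^{-2/L-o(1)}$ for every $L\ge3$.

The proof explains the contrast with [25]. A fully connected network can merge $n$ neurons into one channel, and then pays the concave cost $P^{2/L}$ only once. A sum of narrow networks pays it for each branch.

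Following a shallow network by a chain of scalar layers is a known device. It was used to show that norm minimization favors low rank in deep networks [11, 23]. The weight that two layers need in order to memorize data is studied in [4]. These works do not bound the prediction error.

## 4. Ridge functions and a phase transition in the depth

From now on $d$, $L$ and $\sigma$ are fixed, and $c,C>0$ depend only on them. The $x_i$ are iid uniform on the cube $[0,d^{-1/2}]^d\subset B$. Set
$$\rho=\frac{d+3}{\max(dL,\ 2d+3)},\qquad\nu_d=\frac d{d+3}.$$

### 4.1. The lower bound

**Theorem 4.1.** *For all large $n$ there is $f^*\in\mathcal R$ such that, with probability at least $0.9$, for all $\lambda>0$, every solution of (1.1) satisfies*
$$\|\Delta\|^2\ge\begin{cases}c\,n^{-\rho}&\text{if }L\ge3,\\ c\,n^{-\rho}(\log n)^{-2(d+3)/3}&\text{if }L=2.\end{cases}$$

*Proof.* Let $r=n^{-\rho/2}$, and let $\tau\in(0,1)$ be chosen at the end. No constant below depends on $\tau$. Let $\omega$ be the smallest positive multiple of $2\pi\sqrt d$ with $a:=\omega^{-2}\le\tau r$. Define
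$$\psi(x)=\cos(\omega\,e_1^\top x),\qquad f^*=a\psi.$$
Then $f^*\in\mathcal R$. For large $n$ we have $a\ge\tau r/4$, and our choice of $\tau$ will ensure $a\ge n^{-1/2}$.

Suppose that $\|\Delta\|\le a/8$ for some $\lambda$ and some solution, so that $\|\hat f\|\le2a$. We derive a contradiction on an event that does not depend on $\lambda$. This event is the intersection of those introduced below, whose constants can be chosen so that it has probability at least $0.9$.

*Step 1: the fitted network has $\hat P\ge c$.* The function $\psi$ has a whole number of periods along the first side of the cube. Integrate by parts twice in this direction and apply Lemma B.1. For every network, and $x$ uniform on the cube,
$$\big|\mathbb E\big[(f_\theta(x)-f_\theta(0))\psi(x)\big]\big|\le CP(\theta)\,\omega^{-2}=CP(\theta)\,a.$$
By symmetrization, Lemma C.1 and Markov's inequality, we may assume that the empirical version of this mean differs from it by at most $CP(\theta)/\sqrt n$, for all $\theta$. We may also assume $|\bar\psi|\le C/\sqrt n$ and $\|\psi\|^2\ge0.45$. Since $|\hat f(0)|\le\|\hat f\|+\hat P$, we get
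$$\frac a4\le a\|\psi\|^2-\|\Delta\|\le\langle\hat f,\psi\rangle\le C\hat P\,(a+n^{-1/2})+\frac{Ca}{\sqrt n}.$$
As $a\ge n^{-1/2}$, this gives $\hat P\ge c$ for large $n$.

*Step 2: the signal bias bounds $\lambda$ from above.* If $L\ge3$, then (2.3) and Step 1 give
$$\lambda\le Ca^2\le C\tau^2r^2. \tag{4.1}$$
If $L=2$, then $V(\hat f)\le\hat P$ by Lemma B.1. Proposition 2.2 and Lemma C.2 give
$$\lambda\hat P=\langle\varepsilon-\Delta,\hat f\rangle\le\frac{C\log n}{\sqrt n}\big(a+a^{1-\nu_d}\hat P^{\nu_d}\big)+a^2.$$
Divide by $\hat P\ge c$. Since $n^{-1/2}r^{1-\nu_d}=r^2$ when $L=2$, we obtain
$$\lambda\le C\big(\tau^{3/(d+3)}\log n+\tau^2\big)r^2. \tag{4.2}$$

*Step 3: the noise barrier bounds $\lambda$ from below.* Let $m=n$ if $dL\ge2d+3$, and $m=n^{d/(2d+3)}$ otherwise. In both cases $m/n\ge r^2$. Put $h=m^{-1/d}$ and smooth the noise at this scale:
$$u(x)=\sum_j\varepsilon_j\,e^{-|x-x_j|^2/2h^2},\qquad K_{ij}=e^{-|x_i-x_j|^2/2h^2}.$$
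We have $\operatorname{tr}K=n$ and $\mathbb E\|K\|_F^2\le n+Cn^2h^d\le Cn^2/m$. Given the design, $\varepsilon^\top K\varepsilon$ has mean $\sigma^2n$ and variance $2\sigma^4\|K\|_F^2$, while $\|u\|^2$ has mean $\sigma^2\|K\|_F^2/n$. By the inequalities of Chebyshev and Markov, we may assume
$$\frac{\sigma^2}2\le\langle\varepsilon,u\rangle=\frac{\varepsilon^\top K\varepsilon}n\le2\sigma^2,\qquad\|u\|^2\le C_0\sigma^2\frac nm.$$
Let $t=m/(2C_0n)$. Then $2\langle\varepsilon,tu\rangle\ge t\sigma^2$ and $\|tu\|^2\le t\sigma^2/2$. By Lemmas A.2 and A.1, some network agrees with $tu$ on the design and has
$$P\le P_0:=C\,m^{1+3/(2d)}\,n^{-1/2}.$$
If $\lambda LP_0^{2/L}\le t\sigma^2/4$, Proposition 2.1 gives $\|\Delta\|>\sigma\sqrt t/8\ge cr$. For small $\tau$ this contradicts $\|\Delta\|\le\tau r/8$. Hence
$$\lambda\ge c\,\frac mn\,\big(m^{1+3/(2d)}n^{-1/2}\big)^{-2/L}=c\,r^2, \tag{4.3}$$
where the equality holds for both choices of $m$.

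Take $\tau$ to be a small constant if $L\ge3$, and a small multiple of $(\log n)^{-(d+3)/3}$ if $L=2$. Since $\rho<1$, the requirement $a\ge n^{-1/2}$ holds for large $n$. Now (4.3) contradicts (4.1) or (4.2). Thus $\|\Delta\|>a/8\ge\tau r/32$. ∎

Step 3 identifies a minimal penalty, as [3] does for the Lasso. If $L<2+3/d$, it is set by noise fitted at an intermediate scale. If $L>2+3/d$, it is set by noise fitted at the scale of individual observations.

### 4.2. Upper bounds

The next result holds on the variation ball, which contains $\mathcal R$.

**Theorem 4.2.** *Let $\kappa=\rho$ if $L=2$ or $d=1$, and $\kappa=1/L$ otherwise. Let $\lambda=C_1(\log n)^2n^{-\kappa}$ for a suitable constant $C_1$. For large $n$, with probability at least $0.9$, for every $f^*$ with $V(f^*)\le3$, every solution of (1.1) satisfies*
$$\|\Delta\|^2\le C(\log n)^2\,n^{-\kappa}.$$

*Proof.* By Lemma A.1, a network $g$ with $P\le4$ agrees with $f^*$ on the design. Comparing $\hat\theta$ with it gives
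$$\|\Delta\|^2+\lambda L\hat P^{2/L}\le2\langle\varepsilon,\Delta\rangle+4\lambda L. \tag{4.4}$$
Let $N=1+\hat P$. Let $\nu=\nu_d$ if $L=2$ or $d=1$, and $\nu=1$ otherwise. We claim that with probability at least $0.9$, we have $\|\varepsilon\|\le2\sigma$ and
$$\langle\varepsilon,\Delta\rangle\le\frac{C\log n}{\sqrt n}\big(\|\Delta\|+\|\Delta\|^{1-\nu}N^\nu\big). \tag{4.5}$$

If $L=2$ or $d=1$, then $V(\Delta)\le CN$ by Lemma B.1, and (4.5) follows from Lemma C.2.

Otherwise, apply Lemma C.1 conditionally on the design and on the $|\varepsilon_i|$. With Markov's inequality, it gives $|\langle\varepsilon,f_\theta-f_\theta(0)\rangle|\le CP(\theta)/\sqrt n$ for all $\theta$. We may also assume $|\bar\varepsilon|\le C/\sqrt n$. Use these bounds for $\hat f$ and $g$, together with $|\hat f(0)-g(0)|\le\|\Delta\|+\hat P+4$. This proves (4.5).

We also have $\langle\varepsilon,\Delta\rangle\le2\sigma\|\Delta\|$. Let $\nu'=\min(\nu,1/(L-1))$. A weighted geometric mean of the two bounds gives
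$$\langle\varepsilon,\Delta\rangle\le C\log n\,\Big(n^{-1/2}\|\Delta\|+\|\Delta\|^{1-\nu'}\big(Nn^{-1/(2\nu)}\big)^{\nu'}\Big).$$
By Young's inequality, with $\eta=2\nu'/(1+\nu')$,
$$2\langle\varepsilon,\Delta\rangle\le\tfrac12\|\Delta\|^2+C(\log n)^2\big(n^{-1}+N^\eta\,n^{-\eta/(2\nu)}\big).$$
Here $\eta/(2\nu)=1/\max(1+\nu,\nu L)=\kappa$. Also $\eta\le2/L$, so $N^\eta\le1+\hat P^{2/L}$. For $C_1$ large enough, the term in $\hat P^{2/L}$ is absorbed by the left side of (4.4). We are left with $\|\Delta\|^2\le C\lambda$. ∎

For $L=2$ this rate is known [18], and for $d=1$, $L=2$ it goes back to locally adaptive regression splines [15]. We have $\rho=4/5$ exactly when $d=1$ and $L\le5$, and $\rho<4/5$ otherwise. The two theorems therefore give the following classification.

**Corollary 4.3.** *With the best choice of $\lambda$, weight decay attains the minimax rate over $\mathcal R$ up to logarithmic factors if and only if $d=1$ and $L\le5$. In all other cases it loses a power of $n$, even if $\lambda$ is chosen with knowledge of $f^*$ and of the noise.*

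In one dimension the exact exponent is $\min(4/5,\,4/L)$, on $\mathcal R$ as well as on the ball $\{V\le3\}$ of functions whose derivative has bounded variation. The local adaptivity of two-layer networks thus survives up to five layers and fails from the sixth on. For $d\ge2$ the exponent is at most $5/7$ at every depth.

### 4.3. What is not proved

For $d\ge2$ and $L\ge3$ we do not determine the exact exponent. It lies between $1/L$ and $(1+3/d)/L$.

All results concern global minimizers of (1.1) and the error at the design points. They do not cover local minimizers found by gradient methods. Nor do they exclude that a network which fits the noise predicts well at new points. For $L\ge3$ they do not apply to least squares under a constraint on $R$, which is not equivalent to (1.1).

## Appendix A. The cost of fitting given values

**Lemma A.1.** *Let $V(f)<M$ and $L\ge2$. There is a network of depth $L$ with $P\le M$ that agrees with $f$ on the design. It has at most $n+1$ neurons in its first hidden layer and one neuron in every other hidden layer.*

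*Proof.* Up to a constant, $(f(x_i))_i$ lies in $M$ times the convex hull of the compact set of vectors $\pm(\phi(v^\top x_i-t))_i$. By Carathéodory's theorem, on the design,
$$f=c+\sum_{j\le n+1}\alpha_j\,\phi(v_j^\top\cdot-t_j),\qquad\sum_j|\alpha_j|\le M.$$
Give neuron $j$ incoming and outgoing weights of norm $|\alpha_j|^{1/2}$. Then $\|W_1\|_F\|W_2\|_F\le M$. If $L\ge3$, add a bias in the second layer that makes the sum positive on the design. Pass it through the remaining layers with weight one, and correct the constant at the output. ∎

The next lemma is an explicit form of the embedding of the Sobolev space of order $(d+3)/2$ in the variation space [2, 5]. The Fourier argument descends from [21].

**Lemma A.2.** *Let $0<h\le1$ and $K_{ij}=e^{-|x_i-x_j|^2/2h^2}$. For $\alpha\in\mathbb R^n$, the function $u(x)=\sum_j\alpha_je^{-|x-x_j|^2/2h^2}$ satisfies*
$$V(u)\le8d\,h^{-3/2}\,(\alpha^\top K\alpha)^{1/2}.$$

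*Proof.* Let $p_d$ be the density of the chi distribution with $d$ degrees of freedom, and let $v$ be uniform on the sphere. Put $S(w)=\sum_j\alpha_je^{-\mathrm iw^\top x_j}$, and define
$$g_v(t)=\operatorname{Re}\int_0^\infty S(rv/h)\,e^{\mathrm irt/h}\,p_d(r)\,dr,\qquad M_v^2=\int_0^\infty|S(rv/h)|^2\,p_d(r)\,dr.$$
The formula for the Gaussian characteristic function gives $u(x)=\mathbb E\,g_v(v^\top x)$ and $\mathbb E M_v^2=\alpha^\top K\alpha$.

By Cauchy–Schwarz, $|g_v'(-1)|\le\sqrt d\,h^{-1}M_v$. Chi densities are bounded by one, so $r^4p_d(r)=d(d+2)p_{d+4}(r)\le3d^2$. Plancherel's theorem then gives
$$\int_{\mathbb R}(g_v'')^2\le2\pi h^{-3}\int_0^\infty|S(rv/h)|^2\,r^4p_d(r)^2\,dr\le6\pi d^2h^{-3}M_v^2.$$
By (1.2), $V(g_v(v^\top\cdot))\le(1+\sqrt{12\pi})\,d\,h^{-3/2}M_v$. Averaging over $v$ completes the proof. ∎

## Appendix B. Regularity of a network along lines

The following is a weighted version of the oscillation counts in [7].

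**Lemma B.1.** *A network $f_\theta$ of depth $L$ is $P(\theta)$-Lipschitz. Along any line, parametrized at unit speed, its derivative has total variation at most $2^LP(\theta)$. Moreover $V(f_\theta)\le P(\theta)$ if $L=2$, and $V(f_\theta)\le2^LP(\theta)$ if $d=1$.*

*Proof.* The Lipschitz bound is immediate. For a continuous piecewise linear function $g$ on $\mathbb R$, define the seminorm
$$T(g)=|g'(-\infty)|+\mathrm{TV}(g')+|g'(+\infty)|.$$
We claim that $T(\phi\circ g)\le2T(g)$.

The derivative of $\phi\circ g$ is the sum of $g'\mathbf 1_I$ over the maximal intervals $I$ of $\{g>0\}$. Beyond the part of $T(g)$ that comes from $I$, the only new terms are the jumps $|g'|$ at the finite endpoints of $I$.

- If $I$ is bounded, the slopes at its two ends have opposite signs. The two jumps add up to at most the variation of $g'$ inside $I$.
- If $I$ is a half-line, the single jump is at most the variation of $g'$ inside $I$ plus the absolute slope at infinity.

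Summing over $I$ proves the claim.

Now restrict the network to the line, and consider the Euclidean norm of the vector of values of $T$ across a layer. It is at most $2\|W_1\|_F$ before the first activation. Each activation at most doubles it. Each linear map $W_l$ multiplies it by at most $\|W_l\|_F$, by Cauchy–Schwarz applied to each row. Hence $T\le2^LP(\theta)$ at the output.

For $d=1$, formula (1.2) holds with the total variation of $g'$ in place of $\int|g''|$, so $V\le T$. For $L=2$, let $w_j$ and $\alpha_j$ be the incoming and outgoing weights of neuron $j$. Then $V(f_\theta)\le\sum_j|\alpha_j||w_j|\le P(\theta)$. ∎

## Appendix C. Bounds on the noise process

The first lemma is the peeling argument of [16], adapted to free biases.

**Lemma C.1.** *Let $x_i\in B$ and $\alpha\in\mathbb R^n$ be fixed, and let $\xi_i$ be independent random signs. Then, over networks of depth $L$,*
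$$\mathbb E\sup_{P(\theta)\le1}\Big|\sum_i\xi_i\alpha_i\big(f_\theta(x_i)-f_\theta(0)\big)\Big|\le2^{L+1}|\alpha|.$$

*Proof.* Let $\mathcal G_l$ be the set of functions $f_\theta-f_\theta(0)$ of depth $l$ with $P\le1$. They are bounded by one on $B$. Let $G_l$ be the corresponding expected supremum. Depth one means linear functions, so $G_1\le|\alpha|$.

Normalizing each neuron of the last hidden layer writes any element of $\mathcal G_{l+1}$ as
$$\sum_jc_j\big(\phi(g_j+t_j)-\phi(t_j)\big),\qquad g_j\in\mathcal G_l,\quad\sum_j|c_j|\le1.$$
Clipping $t_j$ to $[-1,1]$ does not change this function on $B$.

The contraction principle [14, Theorem 4.12] states that $\mathbb E\sup_z|\sum_i\xi_i\phi_i(z_i)|\le2\,\mathbb E\sup_z|\sum_i\xi_iz_i|$ for 1-Lipschitz maps $\phi_i$ vanishing at zero. Apply it with $\phi_i(z)=\alpha_i\phi(z/\alpha_i)$, omitting the indices where $\alpha_i=0$. This gives
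$$G_{l+1}\le2(G_l+|\alpha|)+|\alpha|.$$
By induction, $G_L+3|\alpha|\le2^{L+1}|\alpha|$. ∎

The second lemma is a localized form of known entropy bounds for the variation ball [6]. It uses only standard Bernstein, Gaussian and chi-square tail bounds [10].

**Lemma C.2.** *In the setting of Section 4, with probability tending to one, every $f$ with $V(f)<\infty$ satisfies*
$$|\langle\varepsilon,f\rangle|\le\frac{C\log n}{\sqrt n}\Big(\|f\|+\|f\|^{1-\nu_d}\,V(f)^{\nu_d}\Big).$$

*Proof.* For each dyadic $\eta\in[1/n,1]$, take an $\eta$-net of $S^{d-1}\times[-1,1]$ with at most $C\eta^{-d}$ points $(v_0,t_0)$. Let $E_\eta$ be spanned by the constants and by the products of affine functions with the indicators $\mathbf 1\{v_0^\top x>t_0\}$. Then $\dim E_\eta\le C\eta^{-d}$. Let $\Pi_\eta$ be the empirical projection onto $E_\eta$.

Consider a neuron $\phi_{v,t}(x)=\phi(v^\top x-t)$ and a net point $(v_0,t_0)$ within distance $\eta$ of $(v,t)$. The neuron differs from $(v^\top x-t)\mathbf 1\{v_0^\top x>t_0\}\in E_\eta$ by at most $2\eta$, and only on the slab $|v_0^\top x-t_0|\le2\eta$.

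Each slab has probability at most $C\eta$, and there are polynomially many slabs in total. By Bernstein's inequality, with probability tending to one, each of them contains a fraction at most $C\eta\log n$ of the design. Then
$$\|(I-\Pi_\eta)\phi_{v,t}\|\le C\eta^{3/2}\sqrt{\log n}\qquad\text{for all }(v,t).$$

Now condition on the design. We use Gaussian tail bounds on an $n^{-3}$-net of neurons, a chi-square tail bound, and a union bound over $\eta$. With probability tending to one, $\|\varepsilon\|\le2\sigma$ and
$$\sup_{v,t}|\langle(I-\Pi_\eta)\varepsilon,\phi_{v,t}\rangle|\le\frac{C\eta^{3/2}\log n}{\sqrt n},\qquad\|\Pi_\eta\varepsilon\|\le\frac{C\eta^{-d/2}\log n}{\sqrt n}.$$
The discretization error is at most $2n^{-3}\|\varepsilon\|$, which is absorbed in the first bound. Splitting $\varepsilon$ along $\Pi_\eta$ gives
$$|\langle\varepsilon,f\rangle|\le\frac{C\log n}{\sqrt n}\big(\eta^{-d/2}\|f\|+\eta^{3/2}V(f)\big).$$

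If $V(f)\le\|f\|$, take $\eta=1$. If $\|f\|=0$, there is nothing to prove. Otherwise let $\eta_0=(\|f\|/V(f))^{2/(d+3)}<1$. If $\eta_0\ge1/n$, take a dyadic $\eta\in[\eta_0,2\eta_0]$. If $\eta_0<1/n$, then
$$\|f\|^{1-\nu_d}V(f)^{\nu_d}=\eta_0^{-d/2}\|f\|\ge\sqrt n\,\|f\|,$$
and the bound $|\langle\varepsilon,f\rangle|\le2\sigma\|f\|$ suffices. ∎
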